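\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[DIV15]{typearea}
\numberwithin{equation}{section}
\DeclareMathOperator{\Var}{Var}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\I}{\mathbf{1}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title{\large\bf Necessary and sufficient conditions in the law of the iterated logarithm for unbounded functions of intermittent maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $T$ be a generalized Pomeau--Manneville map with any parameter $\gamma\in(0,1)$. We characterize the centered piecewise monotonic functions $f$ whose Birkhoff sums $S_n$ obey the law of the iterated logarithm. Unless two singularities of opposite signs lie on one orbit, the criterion reduces to $\int_0^1x^{-2\gamma}f(x)^2dx<\infty$. More generally, we compute $\limsup|S_n|/c_n$ for every normalization such that $c_n/\sqrt n$ is nondecreasing and $c_n/n$ is nonincreasing, with no assumption of finite variance or regular variation. For a closed convex class of functions, larger than that of Dedecker, Gou\"ezel and Merlev\`ede, we also prove a strong invariance principle with error $o(\sqrt n)$ and Feller's integral test. The almost sure results hold for the associated Markov chain as well.
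\end{abstract}

\section{Introduction and main results}

\subsection{Introduction}

The orbits of an intermittent map spend long stretches near a neutral fixed point. A Birkhoff sum of an unbounded function can thus be large for two reasons: a close approach to a singularity of the function, or a long stay near the fixed point. This paper determines how the two effects combine in the law of the iterated logarithm (LIL).

For centered i.i.d.\ variables, the LIL holds if and only if the variance is finite (Hartman and Wintner (1941), Strassen (1966)). Einmahl and Li (2005) give the upper limit under other normalizations. We prove the counterparts of both results for the following maps, taken from Dedecker, Gou\"ezel and Merlev\`ede (2010), cited below as DGM (2010).

\begin{defn}
Let $\gamma\in(0,1)$. A generalized Pomeau--Manneville (GPM) map of parameter $\gamma$ is a topologically transitive map $T$ of $[0,1]$ with finitely many branches, each having a $C^1$ extension to its closed interval of definition, such that:
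\begin{enumerate}
\item The leftmost branch satisfies $T(0)=0$ and $T'(0)=1$. Away from $0$ it is $C^2$ with $T'>1$, and $x^{1-\gamma}T''(x)$ has a positive finite limit at $0$.
\item The other extended branches are $C^2$ and satisfy $|T'|>1$.
\end{enumerate}
\end{defn}

No Markov partition is assumed. There is a unique absolutely continuous invariant probability $\nu$. It is ergodic, and its density $h$ is comparable to $x^{-\gamma}$ (Zweim\"uller (1998), DGM (2010)). Let $(Y_i)$ be the stationary Markov chain whose kernel is the Perron--Frobenius operator of $(T,\nu)$. For $f$ with $\nu(f)=0$, the symbol $S_n$ stands for either of the sums
\[
\sum_{i=0}^{n-1}f\circ T^i\quad\text{on }([0,1],\nu),\qquad\qquad\sum_{i=0}^{n-1}f(Y_i).
\]
We write $\lambda$ for Lebesgue measure and $\ell(t)=\ln\ln(t\vee e^e)$. Brownian motions are standard, and may be defined on an extension of the probability space.

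Given a nonincreasing function $H$, let $\F(H,\nu)$ be the closed absolutely convex hull in $\mathbb L^1(\nu)$ of the functions $\varphi$ which are monotonic on an interval, vanish outside it, and satisfy $\nu(|\varphi|>t)\le H(t)$. The main theorem of DGM (2010), Theorem 1.5, assumes
\begin{equation}\label{old}
\gamma<1/2\qquad\text{and}\qquad\int_0^\infty tH(t)^{\frac{1-2\gamma}{1-\gamma}}dt<\infty .
\end{equation}
It shows that, if $f$ is obtained by centering an element of $\F(H,\nu)$, then
\begin{equation}\label{series}
\sum_{n\ge1}\frac1n\,\nu\Big(\max_{j\le n}\Big|\sum_{i<j}f\circ T^i\Big|\ge A\sqrt{2n\ell(n)}\Big)<\infty
\end{equation}
for some $A$, and that the Markov chain satisfies
\begin{equation}\label{strassen}
S_n-\sigma W(n)=o\big(\sqrt{n\ell(n)}\big)\quad\text{almost surely}
\end{equation}
for a Brownian motion $W$ and some $\sigma\ge0$.

The same authors (2012) obtained \eqref{strassen} for the map, still under \eqref{old}. Polynomial error rates are known under stronger assumptions on $f$: see Merlev\`ede and Rio (2012), Cuny, Dedecker, Korepanov and Merlev\`ede (2020), Dedecker, Merlev\`ede and Rio (2023), and Li and Wu (2026). To our knowledge \eqref{old} has remained the weakest hypothesis for the LIL in these classes. It involves only the distribution of $f$, so it treats every singularity as if it were located at $0$. In the case of infinite variance, Gou\"ezel (2004) and Nicol, Singh and T\"or\"ok (2026) prove limit theorems in distribution. The closest almost sure result is the generalized LIL of B\'alint and Terhesiu (2024) for the Lorentz gas, which concerns tails of order $t^{-2}$ and normalizations close to $\sqrt{n\ln n}$.

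\smallskip
Our proofs have three parts.
\begin{enumerate}
\item \emph{A probabilistic approximation.} For the first return map to an interval $(z,1]$, we approximate the sums by a Brownian motion multiplied by a truncated standard deviation. We use Gordin's martingale decomposition, the Skorokhod embedding, and a double truncation in the manner of Feller (1946).
\item \emph{Dynamical estimates.} A Hardy inequality for excursion sums produces the weight $x^{-\gamma}$. The truncated variance is then computed by adding up the values taken by $f$ during one passage near its singularities. Unlike the values of $f$, the large values of these passage sums do not cluster.
\item \emph{The return to the original time.} This is the usual inducing argument, as in Melbourne and Nicol (2005).
\end{enumerate}

\subsection{Results for intermittent maps}

\begin{defn}
A function belongs to $\M$ if, for some $M<\infty$, it lies in the closed absolutely convex hull in $\mathbb L^1(\nu)$ of the functions $\varphi$ which are monotonic on an interval, vanish outside it, and satisfy $\int_0^1x^{-2\gamma}\varphi(x)^2dx\le M$.
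\end{defn}

\begin{thm}\label{thmM}
Let $T$ be a GPM map of parameter $\gamma\in(0,1)$, and let $f\in\M$ satisfy $\nu(f)=0$. There are nonnegative numbers $\sigma_n\to\sigma$ with the following properties.
\begin{enumerate}
\item For some Brownian motion $W$, $S_n-\sigma_nW(n)=o(\sqrt n)$ almost surely. In particular \eqref{strassen} holds, and $S_n/\sqrt n$ converges in law to $N(0,\sigma^2)$.
\item The relation \eqref{series} holds for every $A>\sigma$ and for no $A<\sigma$.
\item If $\sigma>0$ and $\phi$ is positive and nondecreasing, the probability that $S_n>\sigma_n\sqrt n\,\phi(n)$ infinitely often is $0$ or $1$ according as $\sum_nn^{-1}\phi(n)e^{-\phi(n)^2/2}$ converges or diverges.
\end{enumerate}
\end{thm}

Items 1 and 3 correspond to theorems of Major (1979) and Feller (1946) for i.i.d.\ variables; see also Dierickx and Einmahl (2016). As there, $\sigma_n^2$ is a variance after truncation at a level of order $\sqrt n$.

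For $\gamma<1/2$ and any Borel set $B$, splitting the integral at $\nu(B)^{1/(1-\gamma)}$ gives $\int_Bx^{-2\gamma}dx\le C\nu(B)^{(1-2\gamma)/(1-\gamma)}$. Taking $B=\{|\varphi|>t\}$, we see that under \eqref{old} the vector space $\M$ contains $\F(H,\nu)$ and the constants. Thus Theorem \ref{thmM} covers all the functions in Theorem 1.5 of DGM (2010). The constant $\sigma^2$ is the same, being the variance in the central limit theorem. For the centered version of $(1-x)^{-a}$, condition \eqref{old} requires $a<\frac{1-2\gamma}{2-2\gamma}$, whereas Theorem \ref{thmM} allows every $a<1/2$.

Our necessary conditions concern \emph{piecewise monotonic} functions, that is, functions which are monotonic, and possibly unbounded, inside each interval of a finite partition. A \emph{side} is a point $x$ together with a direction pointing into $[0,1]$, written $x^+$ or $x^-$. Since $T$ maps small one-sided neighborhoods to one-sided neighborhoods, it acts on sides.

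\begin{defn}\label{defxi}
Let $f$ be piecewise monotonic. Let $\cS$ consist of $0^+$ and of the sides at which $f$ is unbounded, and put
\[
\cS^*=\{T^ia:\ a\in\cS,\ i\ge0,\ T^ja\in\cS\text{ for some }j\ge i\}.
\]
For $a\in\cS^*$, let $U_a$ be the one-sided neighborhood of $a$ of length $\eta$, and let $U=\bigcup U_a$. The \emph{passage sum} of $f$ is the function equal to $0$ on $U$ and given elsewhere by
\[
\xi(x)=\sum_{0\le i<r(x)}f(T^ix),\qquad r(x)=\min\{i\ge1:T^ix\notin U\}.
\]
\end{defn}

The set $\cS^*$ is finite, because an orbit which meets $\cS$ infinitely often is eventually periodic. We fix any sufficiently small $\eta>0$. Then the $U_a$ are disjoint, each lies within one branch of $T$, the function $f$ is monotonic and of constant sign on each, and $TU_a\cap U_b=\emptyset$ unless $b=Ta$. When $\nu(f)=0$ and $\nu(\xi^2)<\infty$, we shall see that
\begin{equation}\label{sigma}
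\sigma^2=\lim_{n\to\infty}\frac1n\int_{(\eta,1]}\Big(\sum_{i<n}\xi\circ F^i\Big)^2d\nu
\end{equation}
exists and is finite, where $F$ is the first return map to $(\eta,1]$.

\begin{thm}\label{thmLIL}
Let $T$ be a GPM map of parameter $\gamma\in(0,1)$, and let $f\in\mathbb L^1(\nu)$ be piecewise monotonic with $\nu(f)=0$. The following are equivalent.
\begin{enumerate}
\item[(a)] With positive probability, $\limsup|S_n|/\sqrt{2n\ell(n)}<\infty$.
\item[(b)] $\nu(\xi^2)<\infty$ and $\displaystyle\int_0^1\frac{x^{-2\gamma}f(x)^2}{\ell(x^{-\gamma}|f(x)|)}\,dx<\infty$.
\item[(c)] The relation \eqref{series} holds for some $A$.
\item[(d)] The invariance principle \eqref{strassen} holds for some $\sigma\ge0$.
\end{enumerate}
In this case $\sigma$ is given by \eqref{sigma}, the upper limit in (a) is almost surely $\sigma$, and \eqref{series} holds for all $A>\sigma$.

Call $a\in\cS$ \emph{heavy} if $\int_{U_a}x^{-2\gamma}f^2dx=\infty$. If $f$ has the same sign at any two heavy sides of the form $a$ and $T^ia$, then (a)--(d) are also equivalent to
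\begin{equation}\label{L2}
\int_0^1x^{-2\gamma}f(x)^2dx<\infty .
\end{equation}
\end{thm}

The sign condition holds if $f$ is unbounded only at $0$, or if $\gamma<1/2$ and $f$ is bounded above or below. It cannot be dropped. Indeed, let $w\ge0$ be monotonic on a small interval $I=(a,a')$ and zero elsewhere, with $a>0$ and $I\cap T^{-1}I=\emptyset$, and let $f=w-w\circ T$. If $w^2/\ell(w)$ is integrable and $w^2$ is not, then (a) holds by the Borel--Cantelli lemma, while \eqref{L2} fails. If $w=(x-a)^{-1/2}$ on $I$, then $\xi$ is bounded but the second half of (b) fails.

Theorem \ref{thmLIL} rests on a result valid for all regular normalizations. A \emph{normalizing sequence} is a positive sequence $(c_n)$ such that, for large $n$, $c_n/\sqrt n$ is nondecreasing and $c_n/n$ is nonincreasing. Put
\[
V(t)=\nu(\xi^2\wedge t^2)\ \text{ if }\nu(\xi^2)=\infty,\qquad V(t)=\sigma^2\ \text{ if }\nu(\xi^2)<\infty,
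\]
\begin{equation}\label{alpha}
\alpha_0=\sup\Big\{\alpha\ge0:\ \sum_{n\ge1}\frac1n\exp\Big(-\frac{\alpha^2c_n^2}{2nV(c_n)}\Big)=\infty\Big\}\in[0,\infty],
\end{equation}
with $\alpha_0=0$ if $V=0$.

\begin{thm}\label{thmAll}
Let $T$ and $f$ be as in Theorem \ref{thmLIL}, and let $(c_n)$ be a normalizing sequence.
\begin{enumerate}
\item If $\sum_n\lambda(x^{-\gamma}|f(x)|>c_n)=\infty$, then $\limsup|S_n|/c_n=\infty$ almost surely.
\item If this series converges, there are a Brownian motion $W$ and numbers $\sigma_n=(1+o(1))V(c_n)^{1/2}$ such that, almost surely,
\[
S_n-\sigma_nW(n)=o(c_n)\qquad\text{and}\qquad\limsup_{n\to\infty}\frac{\pm S_n}{c_n}=\alpha_0 .
\]
\end{enumerate}
\end{thm}

Formula \eqref{alpha} and the form of the approximation are modeled on Einmahl and Li (2005) and Einmahl (2007). Here are two applications.
\begin{enumerate}
\item For $1<p<2$, $n^{-1/p}S_n\to0$ almost surely if and only if $\int_0^1x^{-p\gamma}|f|^pdx<\infty$. Indeed, this condition gives $\xi\in\mathbb L^p$ (see Section \ref{secdyn}). Hence $\sum V(c_n)/c_n^2<\infty$ and $\alpha_0=0$.
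\item Let $T$ be the Liverani--Saussol--Vaienti map, equal to $x(1+2^\gamma x^\gamma)$ on $[0,1/2]$ and to $2x-1$ on $(1/2,1]$. Suppose that $f$ is bounded away from the point $0$, and that $f(x)\sim Dx^{\gamma-1/2}$ at $0$, with $D\ne0$. Comparison with a Riemann sum gives $\xi((1+x)/2)\sim2^{1-\gamma}Dx^{-1/2}$, so $V(t)\sim4^{1-\gamma}D^2h(1/2)\ln t$. The sequence of Einmahl and Li (2005, Section 5), for which $\sum c_n^{-2}<\infty$ and $\alpha_0=1$ when $V(t)\sim2\ln t$, yields
\[
\limsup_{n\to\infty}\frac{\pm S_n}{\sqrt{2n\ln n\;\ell(n)\,\big(1+\ell(n)\sin^2\ln\ell(n)\big)}}=2^{1/2-\gamma}|D|\sqrt{h(1/2)}\quad\text{a.s.}
\]
For this boundary case DGM (2010) obtain $S_n=o(\sqrt n(\ln n)^b)$ for $b>1/2$, when $\gamma<1/2$. The formula also covers bounded functions at the critical parameter $\gamma=1/2$.
\end{enumerate}

\subsection{A general result for the induced chain}\label{parproba}

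Fix a small $z>0$. Let $\Delta=(z,1]$, $\kappa=\nu(\Delta)$ and $\mu=\kappa^{-1}\nu|_\Delta$. Let $\tau$ be the first return time to $\Delta$, let $F=T^\tau$, and let $L$ be the Perron--Frobenius operator of $(F,\mu)$. The norms $\|\cdot\|_p$ of functions on $\Delta$ refer to $\mu$, and null sets are ignored. Write $\Var(v)$ for the variation of $v$ extended by zero to $\mathbb R$, and set
\[
\|v\|_*=\sup_k\Var(v\I_{\tau=k}).
\]
This norm is submultiplicative and dominates $\|v\|_\infty$. Each set $\{\tau=k\}$ is a union of a bounded number of intervals on which $T,\dots,T^k$ are monotonic. Hence $\|v\|_*+\|v\circ F\|_*\le C\Var(v)$.

We use the following known facts; see Section 3 of DGM (2010), in particular the proof of Proposition 3.1, and Rychlik (1983). The density of $\mu$ is bounded above and below, and
\begin{equation}\label{Rk}
\Var(L(v\I_{\tau=k}))\le Ck^{-1-1/\gamma}\Var(v).
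\end{equation}
Moreover $F$ is ergodic and $L$ is quasi-compact on the functions of bounded variation. So there is a finite partition of $\Delta$, cyclically permuted by $F$ and with indicators of bounded variation, with the following property. If $\Pi$ is the conditional expectation given this partition and $v^{(0)}=v-\Pi v$, then $\Pi L=L\Pi$ and $\Var(L^nv^{(0)})\le C\rho^n\Var(v)$ for some $\rho<1$. With \eqref{Rk}, this gives
\begin{equation}\label{gap}
\Var(L^nv^{(0)})\le C\rho^n\|v\|_*\quad(n\ge1),\qquad\Var(\Pi v)\le C\|v\|_1 .
\end{equation}

Let $(X_i)_{i\in\mathbb Z}$ be the stationary Markov chain with kernel $L$, so that $F(X_i)=X_{i-1}$. Let $(Z_i)_{i\ge0}$ be either $(X_i)_{i\ge0}$ or $(X_{-i})_{i\ge0}$; the second is an orbit of $F$. Put
\[
\Sigma_n(v)=\sum_{i=1}^n(v(Z_i)-\mu(v)),\qquad M_n(v)=\max_{i\le n}|\Sigma_i(v)|,\qquad s(v)^2=\limsup_{n}\frac{\E\,\Sigma_n(v)^2}{n}.
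\]
The seminorm $s$ vanishes on $\mathbb L^2$ coboundaries, and $|\Sigma_n(\Pi v)|\le C\|v\|_1$ by periodicity.

After changing finitely many terms and interpolating, a normalizing sequence can be written $c_n=c(n)$, where $c(x)/\sqrt x$ is nondecreasing and $c(x)/x$ is nonincreasing on $(0,\infty)$. Let $\Phi=c^{-1}$ and $t_k=c(2^k)$. Then $\Phi(t)/t$ is nondecreasing, $\Phi(t)/t^2$ is nonincreasing, and $\sqrt2\le t_{k+1}/t_k\le2$. Summing geometric series, we find for $v\ge0$ and any $\eps>0$ that
\begin{equation}\label{Phi}
\mu(\Phi(v))<\infty\iff\sum_k2^k\mu(v>\eps t_k)<\infty\iff\sum_k\frac{2^k}{t_k^3}\,\mu\big((v\wedge t_k)^3\big)<\infty .
\end{equation}
A nonnegative sequence $(e_k)$ is called \emph{negligible} if $\sum_k(2^{k/2}e_k/t_k)^4<\infty$. By Markov's inequality, a Brownian motion then satisfies
\begin{equation}\label{negl}
\sum_k\p\Big(e_k\max_{[0,2^{k+1}]}|W|>\eps t_k\Big)<\infty\qquad\text{for all }\eps>0 .
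\end{equation}

\begin{defn}
A function $g$ is \emph{admissible} if $g=\sum_{k\ge0}g_k$ in $\mathbb L^1(\mu)$ where, writing $G_k=g_0+\dots+g_k$ and $a_k=2^k\|g_k\|_1/t_k$,
\[
\|g_k\|_*\le Ct_k,\qquad\sum_ka_k<\infty,\qquad\sum_k2^k\mu\Big(1\wedge\frac{|g-G_k|}{t_k}\Big)<\infty .
\]
We then put $s_k=s(G_k)$ and $G_{-1}=0$.
\end{defn}

\begin{prop}\label{propASIP}
Let $g$ be admissible. Then
\begin{equation}\label{sbound}
s(G_k-G_j)^2\le C2^{-k}t_k^2\sum_{j<i\le k}a_i\qquad(-1\le j<k).
\end{equation}
There are Brownian motions $W_k$ such that, for all $\eps>0$,
\begin{equation}\label{complete}
\sum_k\p\Big(\max_{i\le2^k}|\Sigma_i(g)-s_kW_k(i)|>\eps t_k\Big)<\infty .
\end{equation}
There is also a single Brownian motion $W$ such that, almost surely,
\[
E_k:=\max_{i\le2^k}|\Sigma_i(g)-s_kW(i)|=o(t_k).
\]
\end{prop}

The integral test requires a smaller error, but only at the times when $W$ is large.

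\begin{prop}\label{propFine}
Let $c_n=\sqrt n$, let $g$ and $\check g$ be admissible, and let $\eps_0>0$. One can choose $W$ in Proposition \ref{propASIP}, and $\beta\in(0,1)$, so that almost surely
\[
E_k+\max_{i\le2^k}|\check g(Z_i)|=O(2^{k/2}k^{-\beta})
\]
along the integers $k$ for which $\max_{[0,2^k]}|W|\ge\eps_0\sqrt{2^k\ln k}$.
\end{prop}

\subsection{Estimates for induced functions}\label{pardyn}

For a function $f$ on $[0,1]$, let $f_\Delta=\sum_{0\le i<\tau}f\circ T^i$ on $\Delta$. By Kac's formula, $\kappa\mu(f_\Delta)=\nu(f)$.

\begin{prop}\label{propHardy}
Let $f\ge0$ be measurable. The following hold with $C$ independent of $f$.
\begin{enumerate}
\item If $f$ is piecewise monotonic with $N$ pieces, then $\|f_\Delta\wedge t\|_*\le CNt$ for all $t>0$.
\item $\mu(\Phi(f_\Delta))\le C\int_0^1\Phi(x^{-\gamma}f(x))dx$.
\item If $f$ is piecewise monotonic and this integral is infinite, then $\mu(\Phi(f_\Delta))=\infty$.
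\end{enumerate}
\end{prop}

Let $f\ge0$ be piecewise monotonic, and decompose $v=f_\Delta$ by taking $G_k=v\wedge t_k$. Then
\begin{equation}\label{layers}
\|g_k\|_*\le CNt_k,\qquad\sum_ka_k\le1+\sum_{k\ge1}2^k\mu(v>t_{k-1})\le1+4\mu(\Phi(v)).
\end{equation}
Also $v=G_k$ outside $\{v>t_k\}$. By linearity, if $f$ is piecewise monotonic and $\int\Phi(x^{-\gamma}|f|)dx<\infty$, then $g=f_\Delta$ is admissible, with $G_k=(f_+)_\Delta\wedge t_k-(f_-)_\Delta\wedge t_k$.

\begin{prop}\label{propVar}
Let $f$ be such a function, with $\nu(f)=0$, and take $z=\eta$. There are numbers $\sigma_n\ge0$ and a negligible sequence $(e_k)$ such that $|\sigma_n-\kappa^{1/2}s_k|\le e_k$ for $2^{k-1}<n\le2^k$, and:
\begin{enumerate}
\item If $\nu(\xi^2)=\infty$, then $\sigma_n^2\sim V(c_n)$.
\item If $\nu(\xi^2)<\infty$, then the limit \eqref{sigma} exists and is finite, and $\sigma_n\to\sigma$. If moreover $\sigma=0$, then $\Sigma_n(g)=o(c_n)$ almost surely.
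\end{enumerate}
\end{prop}

Section \ref{secproba} proves the statements of Paragraph \ref{parproba}, and Section \ref{secdyn} those of Paragraph \ref{pardyn}. The theorems are deduced in Section \ref{secmain}, with the help of two lemmas on Brownian motion given in the appendix. The value of $C$ may change at each occurrence.

\section{Proofs of the probabilistic results}\label{secproba}

Suppose that $\sum_{n\ge0}\|L^nv^{(0)}\|_2<\infty$. Following Gordin (1969), put $\chi=\sum_{n\ge1}L^nv^{(0)}$ and $m=v^{(0)}+\chi-\chi\circ F$. Then $Lm=0$, so the $m(X_i)$ are martingale differences. For $Z_i=X_i$,
\begin{equation}\label{gordin}
\Sigma_n(v)=\Sigma_n(m)+\chi(X_0)-\chi(X_n)+\Sigma_n(\Pi v).
\end{equation}
Hence the upper limit defining $s(v)$ is a limit, and
\begin{equation}\label{GK}
s(v)^2=\|m\|_2^2=\|v^{(0)}\|_2^2+2\sum_{n\ge1}\mu(v^{(0)}L^nv^{(0)}).
\end{equation}
In the three lemmas below we take $Z_i=X_i$.

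\begin{lma}\label{lemMom}
If $\|v\|_*\le u$, then $\|m\|_*+\|\chi\|_*\le Cu$ and, for $n,p\ge1$,
\begin{align}
\E\big(M_n(v)^2\mid X_i,\ i\le-p\big)&\le Cn(u\|v\|_1+\rho^pu^2),\label{m2c}\\
\E\,M_n(v)^2&\le Cnu\|v\|_1,\label{m2}\\
\E\,M_n(v)^4&\le C(nu\|v\|_1)^2+Cnu^3\|v\|_1 .\label{m4}
\end{align}
The constants do not depend on $v$ or $u$.
\end{lma}

\begin{proof}
The first claim follows from \eqref{gap}. Since $\|L^nv^{(0)}\|_2^2\le\|L^nv^{(0)}\|_\infty\|L^nv^{(0)}\|_1\le C\rho^nu\|v\|_1$, we have $\|m\|_2^2+\|\chi\|_2^2\le Cu\|v\|_1$. By \eqref{gordin} and Doob's inequality, the left side of \eqref{m2c} is at most
\[
C\sum_{i=0}^nL^{p+i}(m^2+\chi^2)(X_{-p})+C\|v\|_1^2 .
\]
Now \eqref{gap} gives \eqref{m2c}. Taking expectations and letting $p\to\infty$ gives \eqref{m2}. By Burkholder's inequality, and \eqref{m2} applied to $m^2$,
\[
\E\,M_n(m)^4\le C\,\E\Big(\sum_{i=1}^nm^2(X_i)\Big)^2\le Cn^2\|m\|_2^4+Cnu^2\|m\|_2^2 .
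\]
As $\|\chi\|_4^4+\|v\|_1^4\le Cu^3\|v\|_1$, \eqref{m4} follows from \eqref{gordin}.
\end{proof}

\subsection{Proof of Proposition \ref{propASIP}}

Put $b_i=|L^ng_i^{(0)}|$, so that $b_i\le C\rho^nt_i$. Since the $t_i$ grow geometrically,
\[
\Big(\sum_{j<i\le k}b_i\Big)^2\le2\sum_{j<i\le k}b_i\sum_{i'\le i}b_{i'}\le C\rho^n\sum_{j<i\le k}t_ib_i .
\]
Moreover
\begin{equation}\label{ta}
2^kt_i\|g_i\|_1=2^{k-i}t_i^2a_i\le t_k^2a_i\qquad(i\le k).
\end{equation}
Integrating, and using $s(v)\le2\sum_{n\ge0}\|L^nv^{(0)}\|_2$, we obtain \eqref{sbound}.

We now choose a second truncation level. The sequence
\[
\delta_k=(k+1)^{-2}+\sum_{i\le k}a_i(t_i/t_k)^{1/2}
\]
is summable. For large $k$, let $q(k)$ be the largest $i$ such that $t_i\le\delta_kt_k$. Then $0<k-q(k)\le4\log_2(k+1)+1$.

\begin{lma}\label{lemSmall}
For large $k$, the vector $(X_0,\dots,X_{2^k})$ can be coupled with a Brownian motion $W_k$ independent of $X_0$, in such a way that
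\[
\p\Big(\max_{i\le2^k}|\Sigma_i(G_{q(k)})-s_kW_k(i)|>C\delta_k^{1/8}t_k\Big)\le C\delta_k .
\]
\end{lma}

\begin{proof}
Write $n=2^k$, $t=t_k$, $\delta=\delta_k$ and $q=q(k)$. Let $m$ be associated with $v=G_q$, for which $\|v\|_*\le C\delta t$. Then $|\Sigma_i(v)-\Sigma_i(m)|\le C\delta t$, and $n\|m\|_2^2=ns_q^2\le Ct^2$ by \eqref{sbound}.

Start with $X_0$, an independent Brownian motion $B$, and $R_0=0$. Given $X_{i-1}$ and $R_{i-1}$, embed the conditional law of $m(X_i)$ in $B(R_{i-1}+\cdot)-B(R_{i-1})$ by Skorokhod's randomized stopping rule (Kallenberg (2002), Chapter 14). Call the stopping time $R_i-R_{i-1}$. Then draw $X_i$ from its conditional law given $X_{i-1}$ and the value obtained for $m(X_i)$.

In this way $\Sigma_i(m)=B(R_i)$. The variables $R_i-R_{i-1}-m^2(X_i)$ are martingale differences with second moments at most $C\|m\|_4^4$. By Doob's inequality, and \eqref{m2} applied to $m^2$,
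\[
\E\max_{i\le n}|R_i-is_q^2|^2\le Cn(\delta t)^2s_q^2\le C\delta^2t^4 .
\]
So the maximum of $|R_i-is_q^2|$ exceeds $\delta^{1/2}t^2$ with probability at most $C\delta$. The probability that $B$ oscillates by more than $\delta^{1/8}t$ on some subinterval of $[0,Ct^2]$ of length $\delta^{1/2}t^2$ is at most $C\delta^{-1/2}\exp(-\delta^{-1/4}/C)\le C\delta$. Put $W_k(x)=B(s_q^2x)/s_q$, or $W_k=B$ if $s_q=0$. This proves the lemma with $s_q$ in place of $s_k$.

Finally $\sum_{q<i\le k}a_i\le\delta^{1/2}$ by the definitions of $\delta$ and $q$. Thus $\sqrt n|s_k-s_q|\le C\delta^{1/4}t$ by \eqref{sbound}, and $|s_k-s_q|\max_{[0,n]}|W_k|$ exceeds $\delta^{1/8}t$ with probability at most $C\delta$.
\end{proof}

\begin{lma}\label{lemLarge}
For all $\eps>0$, $\sum_k\p\big(M_{2^k}(g-G_{q(k)})>\eps t_k\big)<\infty$.
\end{lma}

\begin{proof}
Keep the same notation. For $q<i\le k$, we use \eqref{m4}, \eqref{ta} and $a_i\le\delta(t/t_i)^{1/2}$ to get
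\[
t^{-1}\big(\E\,M_n(g_i)^4\big)^{1/4}\le Ca_i^{1/2}+Ca_i^{1/4}(t_i/t)^{1/2}\le C\delta^{1/2}(t/t_i)^{1/4}+C\delta^{1/4}(t_i/t)^{3/8}.
\]
Since $\delta t<t_i\le t$, the sum over $i$ is at most $C\delta^{1/4}$. Hence $\p(M_n(G_k-G_q)>\eps t)\le C\eps^{-4}\delta_k$.

For the remainder, $n\|g-G_k\|_1\le t\sum_{i>k}a_i=o(t)$, because $t_i/2^i$ is nonincreasing. For $\eps<1$,
\[
\p\Big(\sum_{i=1}^n|g-G_k|(X_i)>\eps t\Big)\le\frac{n}{\eps}\,\mu\Big(1\wedge\frac{|g-G_k|}{t}\Big),
\]
and this is summable in $k$ by admissibility.
\end{proof}

The two lemmas give \eqref{complete} when $Z_i=X_i$. When $Z_i=X_{-i}$, we read a segment of the chain and its Brownian motion backwards, which at most doubles the error.

We build a single $W$ by gluing blocks, as Merlev\`ede and Rio (2012) do. Fix an integer $r\ge0$ and a large $k_0$. For $k\ge k_0$, cut $(2^k,2^{k+1}]$ into $2^r$ blocks of length $2^{k-r}$. For a block $I=(i_0,i_0+2^j]$, the variables $(Z_i)_{i\in I}$ form a segment $X_{p+1},\dots,X_{p+2^j}$, with $p=p(I)$, read forwards or backwards. Given the whole chain, draw paths $W^I$ on $[0,2^j]$ independently, each according to the conditional law given $(X_p,\dots,X_{p+2^j})$ provided by Lemma \ref{lemSmall}. On $[0,2^{k_0}]$ use an independent Brownian path.

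Let $\F_p$ be generated by this initial path, by $(X_i)_{i\le p}$, and by the $W^I$ whose segments end by time $p$. The chain is Markov with respect to $(\F_p)$. Therefore $W^I$ is independent of $\F_{p(I)}$, and the $W^I$ are mutually independent. Concatenating them, each one reversed in the backward case, gives a Brownian motion $W$.

Let $M_I(v)$ denote $M_{2^j}(v)$ computed along the segment of $I$, in the order of the chain. By Lemma \ref{lemSmall} and the Borel--Cantelli lemma, almost surely all but finitely many blocks satisfy
\begin{equation}\label{block}
\max_{i\in I}\big|\Sigma_i(g)-\Sigma_{i_0}(g)-s_j(W(i)-W(i_0))\big|\le C\delta_j^{1/8}t_j+2M_I(g-G_{q(j)}).
\end{equation}
The right side is almost surely $o(t_j)$ by Lemma \ref{lemLarge}. By \eqref{sbound}, the sequence $|s_{k+1}-s_k|+|s_k-s_{k-r}|$ is negligible. With \eqref{negl}, we get $E_{k+1}\le E_k+o(t_k)$ almost surely. As $t_k$ grows geometrically, $E_k=o(t_k)$. \qed

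\subsection{Proof of Proposition \ref{propFine}}

Here $t_k=2^{k/2}$. Put $b_k=\frac13\eps_0\sqrt{2^k\ln k}$ and $\Omega_k=\{\max_{[0,2^k]}|W|\ge3b_k\}$. Choose $\beta\in(0,1/32]$ so that the oscillation of $W$ on $[0,2^k]$ reaches $b_k$ with probability at most $Ck^{-32\beta}$. Choose $r$ so large that, almost surely for large $k$, $W$ oscillates by less than $b_k$ on every subinterval of $[0,2^k]$ of length at most $2^{k-r+1}$. Both choices are possible by Gaussian tail bounds.

Let $k_1=k-\lceil\log_2k\rceil$. Let $\mathcal B_k$ be the set of the $O(\ln k)$ blocks contained in $(2^{k_1},2^k]$, and let $\mathcal J_k=\{i:|i-k|\le10\log_2k\}$. If $\delta_i>k^{-16\beta}$ for some $i\in\mathcal J_k$, then $\p(\Omega_k)\le Ck^{-16\beta}\sum_{i\in\mathcal J_k}\delta_i$, which is summable in $k$. We may therefore restrict attention to those $k$ for which
\begin{equation}\label{good}
a_i\le\delta_i\le k^{-16\beta}\qquad\text{for all }i\in\mathcal J_k .
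\end{equation}

We claim that almost surely, along the $k$ for which $\Omega_k$ holds,
\begin{equation}\label{claim}
M_I(g-G_{q(j)})=O(2^{k/2}k^{-2\beta})\qquad\text{uniformly in }I\in\mathcal B_k,\text{ where }|I|=2^j .
\end{equation}
Let $j'=j+\lceil8\log_2j\rceil$. Then $\E\,M_I(g-G_{j'})\le2^{j+1}\|g-G_{j'}\|_1\le C2^{j/2}j^{-4}$. So almost surely $M_I(g-G_{j'})\le2^{j/2}j^{-2}$ for all but finitely many blocks. It remains to deal with the events
\[
\Gamma_{k,I}=\Big\{\sum_{q(j)<i\le j'}M_I(g_i)>2^{k/2}k^{-2\beta}\Big\},
\]
in which all the indices $i$ lie in $\mathcal J_k$ for large $k$. Let $I'$ be the block whose segment immediately precedes that of $I$ in the chain. Its length is at least $2^{j-1}$. By \eqref{m2c} and the Cauchy--Schwarz inequality,
\[
\p(\Gamma_{k,I}\mid\F_{p(I')})\le\pi_k:=Ck^{4\beta}\ln k\,\Big(k^{-2}+\sum_{i\in\mathcal J_k}a_i\Big).
\]

The set $[0,2^k]\setminus(I\cup I')$ consists of at most two intervals. On $\Omega_k$, for large $k$, $W$ oscillates by at least $b_k$ on one of them, by the choice of $r$. The increments of $W$ are $\F_{p(I')}$-measurable on one of these intervals, and independent of $\Gamma_{k,I}$ on the other. Hence $\Gamma_{k,I}$ and such an oscillation occur together with probability at most $Ck^{-32\beta}\pi_k$. This is summable over $k$ and $I\in\mathcal B_k$, which proves \eqref{claim}. The same argument gives \eqref{claim} for $\check g-\check G_{q(j)}$, with the same $q(j)$.

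By Proposition \ref{propASIP} and the LIL for Brownian motion, $M_{2^{k_1}}(g)$, $M_{2^{k_1}}(\check g)$ and $\max_{[0,2^{k_1}]}|W|$ are $O(\sqrt{2^kk^{-1}\ln k})$. This takes care of the times up to $2^{k_1}$. For the blocks of $\mathcal B_k$, \eqref{good} and \eqref{sbound} give $\delta_j^{1/8}\le k^{-2\beta}$ and $|s_j-s_k|\le Ck^{-8\beta}\sqrt{\ln k}$. Adding up \eqref{block} over $\mathcal B_k$ yields the bound for $E_k$. Finally, for $i\in I$,
\[
|\check g(Z_i)|\le C\delta_jt_j+C+2M_I(\check g-\check G_{q(j)}),
\]
which yields the bound for $\check g$. \qed

\section{Proofs of the dynamical estimates}\label{secdyn}

Let $z_0=z$, let $z_n$ be the preimage of $z_{n-1}$ under the leftmost branch, and let $J_n=(z_n,z_{n-1}]$. We use two standard estimates, recalled in Section 3.1 of DGM (2010). On $J_n$, $x^{-\gamma}$ is comparable to $n$. For $i\le n$, the derivative of the bijection $T^{n-i}:J_n\to J_i$ is comparable to $(n/i)^{1+1/\gamma}$.

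\subsection{Proof of Proposition \ref{propHardy}}

Let $I$ be one of the intervals making up $\{\tau=k\}$. The intervals $T^iI$, $0\le i<k$, are disjoint. So the variation of $(f\wedge t)_\Delta$ inside $I$ is at most $\Var(f\wedge t)\le2Nt$. As $f\ge0$, we have $f_\Delta\wedge t=(f\wedge t)_\Delta\wedge t$, and Item 1 follows.

For Item 2, note that if $b_i\ge0$, $w_i>0$ and $\sum w_i\le1$, then
\[
\Phi\Big(\sum b_i\Big)\le4\sum w_i\Phi(b_i/w_i).
\]
Indeed, let $b=\sum b_i$. The indices with $b_i/w_i\ge b/2$ carry at least half of $b$, and for them $w_i\Phi(b_i/w_i)\ge2b_i\Phi(b/2)/b$.

Write $f_\Delta=f+u\circ T$, where $u=0$ on $\Delta$ and $u=\sum_{i=1}^nf\circ T^{n-i}$ on $J_n$. With $w_i=\frac12(in)^{-1/2}$, and since $\Phi(t)/t^2$ is nonincreasing, we get on $J_n$
\[
\Phi(u)\le8\sum_{i=1}^n\frac1i\Big(\frac ni\Big)^{1/2}\Phi(i\,f\circ T^{n-i}).
\]
After a change of variables,
\[
\int\Phi(u)\,dx\le C\sum_{i\ge1}\Big(\sum_{n\ge i}\frac1i\Big(\frac in\Big)^{\frac12+\frac1\gamma}\Big)\int_{J_i}\Phi(if)\,dx\le C\int_0^z\Phi(x^{-\gamma}f)\,dx .
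\]
Item 2 follows, as $T$ has finitely many branches and $|T'|\ge1$.

For Item 3, suppose first that the integral diverges on some $[\eps,1]$. Since $\Phi$ is superadditive, Kac's formula gives $\kappa\mu(\Phi(f_\Delta))\ge\nu(\Phi(f))=\infty$. Otherwise the integral diverges near $0$, where $f$ is monotonic. For small $x$, the orbit of $x$ spends at least $x^{-\gamma}/C$ steps in $[x,2x]$. Hence $u(x)\ge C^{-1}x^{-\gamma}\min(f(x),f(2x))$. The minimum is always the first term or always the second, so $\int_0^\eps\Phi(u)dx=\infty$ for all $\eps>0$. By transitivity, some branch other than the leftmost one covers a neighborhood of $0^+$. Therefore $\mu(\Phi(u\circ T))=\infty$. \qed

\subsection{Proof of Proposition \ref{propVar}}

Let $\hat g=|f|_\Delta$, so that $\mu(\Phi(\hat g))<\infty$. Let $\Lambda=\inf_\Delta|T'|>1$. For $i\ge0$ put
\[
A_i=\{y\in\Delta\setminus U:Fy,\dots,F^iy\in U\},\qquad D_i=\{y\in\Delta\cap U:Fy,\dots,F^iy\in U\}.
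\]
An orbit leaving $(0,\eta]$ lands outside $U$, so $F^i=T^i$ on these sets. While an orbit stays in $U$, it visits $U_a,U_{Ta},\dots$ in this order. Hence $A_i$ and $D_i$ are unions of a bounded number of intervals, on which $T^i$ is monotonic and $|(T^i)'|\ge\Lambda^i$. It follows that $L^i\I_{A_i\cup D_i}\le C\Lambda^{-i}$. The positive operators
\[
Pv=\sum_{i\ge0}\I_{A_i}\,v\circ F^i,\qquad Qv=\sum_{i\ge0}\I_{D_i}\,v\circ F^i
\]
are therefore bounded on $\mathbb L^p(\mu)$ for $1\le p<\infty$. From the definitions,
\begin{equation}\label{cob}
Pv=v+(Qv)\circ F-Qv,\qquad\xi=Pg\ \text{ on }\Delta .
\end{equation}
Put $\zeta_k=PG_k$. Then $s_k=s(\zeta_k)$, the norms $\|\zeta_k\|_1$ are bounded, and $\zeta_k\to\xi$ almost everywhere.

For $\eps\le\eta$, let $U^\eps$ be the union of the one-sided $\eps$-neighborhoods of the sides in $\cS^*$, and let $B_\eps=T^{-1}U^\eps\setminus U$. This set is a union of a bounded number of intervals, and $\mu(B_\eps)\le C\eps$.

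\begin{lma}\label{lemDecay}
Let $\zeta$ be $\zeta_k$ or, if $\xi\in\mathbb L^2$, one of $\xi$ and $\zeta_k-\xi$. Then $|\zeta|\le C\eps^{-2}$ outside $B_\eps$, and
\[
\|L^n\zeta^{(0)}\|_2\le C\rho_1^n(1+\|\zeta\|_2),
\]
where $C$ and $\rho_1<1$ do not depend on $k$.
\end{lma}

\begin{proof}
On $U_a$, the map $T$ increases the distance to the marked side. So a passage through $U$ that starts from a point outside $B_\eps$ avoids $U^\eps$. It spends at most $N=1+\ln(\eta/\eps)/\ln\Lambda$ steps in $U\cap\Delta$, and at most $C\eps^{-\gamma}$ steps in $(0,\eta]$. Being piecewise monotonic and integrable, $|f|$ is at most $C/\eps$ outside $U^\eps$. Thus $P\hat g\le C\eps^{-2}$ outside $B_\eps$, which is the first claim.

Along such a passage, truncating $(f_\pm)_\Delta$ at the level $C\eps^{-2}$ has no effect. By Item 1 of Proposition \ref{propHardy}, we can therefore write
\[
\zeta\I_{B_\eps^c}=\sum_{i\le N}\I_{A_i\setminus B_\eps}\,G\circ F^i\qquad\text{with }\|G\|_*\le C\eps^{-2}.
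\]
The image of the $i$-th term under $L^i$ is $G\,L^i\I_{A_i\setminus B_\eps}$, whose norm $\|\cdot\|_*$ is at most $C\eps^{-2}$. So \eqref{gap} gives
\[
\|L^n(\zeta\I_{B_\eps^c})^{(0)}\|_2\le C\rho^{n-N}\eps^{-2}\qquad(n>N).
\]
On the other hand, by the Cauchy--Schwarz inequality for $L^n$,
\begin{equation}\label{CS}
|L^n(\zeta\I_{B_\eps})|^2\le L^n\I_{B_\eps}\cdot L^n(\zeta^2).
\end{equation}
With \eqref{gap}, this gives $\|L^n(\zeta\I_{B_\eps})^{(0)}\|_2\le C(\eps+\rho^n)^{1/2}\|\zeta\|_2$. It remains to take $\eps=\eta e^{-bn}$ with $b>0$ small; bounded values of $n$ are trivial.
\end{proof}

The next lemma expresses the absence of clustering for passage sums.

\begin{lma}\label{lemCluster}
For each $n\ge1$, $\|\I_{B_\eps}L^n\I_{B_\eps}\|_\infty\to0$ as $\eps\to0$.
\end{lma}

\begin{proof}
Let $\mathcal E=T^{-1}\cS^*\setminus\cS^*$, a finite set of sides. For small $\eps$, $B_\eps$ lies in the union of the one-sided $\eps$-neighborhoods of these sides.

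If $b\in\mathcal E$ and $i\ge1$, then $T^ib\notin\mathcal E$. Otherwise $T^ib$ would lie on the forward orbit of $\cS$ and its own orbit would meet $\cS$, so it would belong to $\cS^*$. Hence, for any $R$, we have $B_\eps\cap T^{-i}B_\eps=\emptyset$ for $1\le i\le nR$ once $\eps$ is small. By \eqref{Rk},
\[
\I_{B_\eps}L^n\I_{B_\eps}=L^n(\I_{B_\eps}\cdot\I_{B_\eps}\circ F^n)\le\sum_{j<n}L^n(\I_{\tau>R}\circ F^j)=\sum_{j<n}L^{n-j}\I_{\tau>R}\le CnR^{-1/\gamma}.\qedhere
\]
\end{proof}

We now compare $\zeta_k$ with $\xi_t=(\xi\wedge t)\vee(-t)$, for $t_k/2\le t\le t_k$. Let $\hat\zeta_k=P(\hat g\wedge t_k)$, which dominates $|\zeta_k|$. Where $\hat\zeta_k<t_k/2$, no truncation takes place and $\zeta_k=\xi=\xi_t$. Elsewhere $|\zeta_k-\xi_t|\le3\hat\zeta_k$. Since $P$ is bounded on $\mathbb L^3$,
\begin{equation}\label{dk}
\|\zeta_k-\xi_t\|_2^2\le d_k^2:=Ct_k^{-1}\mu\big((\hat g\wedge t_k)^3\big).
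\end{equation}
By \eqref{Phi}, $\sum2^kd_k^2/t_k^2<\infty$. As $2^k/t_k^2$ is bounded, both $(d_k)$ and $(d_k^{1/2})$ are negligible.

Suppose that $\xi\notin\mathbb L^2$. By Fatou's lemma, $\|\zeta_k\|_2\to\infty$. For $n\ge1$, \eqref{CS} and the first claim of Lemma \ref{lemDecay} give
\[
|\mu(\zeta_k^{(0)}L^n\zeta_k^{(0)})|\le\|\I_{B_\eps}L^n\I_{B_\eps}\|_\infty^{1/2}\|\zeta_k\|_2^2+C\eps^{-2}.
\]
By Lemma \ref{lemCluster}, each of these covariances is $o(\|\zeta_k\|_2^2)$ as $k\to\infty$. Lemma \ref{lemDecay} allows dominated convergence in \eqref{GK}, whence $s_k\sim\|\zeta_k\|_2$. Since $V(t)=\kappa\|\xi_t\|_2^2$, Item 1 follows from \eqref{dk}, with $\sigma_n=V(c_n)^{1/2}s_k/\|\zeta_k\|_2$ for large $n$.

Suppose that $\xi\in\mathbb L^2$. By Lemma \ref{lemDecay} and \eqref{GK}, the limit \eqref{sigma} exists and equals $\kappa s(\xi)^2$. Moreover
\[
|s_k-s(\xi)|^2\le s(\zeta_k-\xi)^2\le C\|\zeta_k-\xi\|_2(1+\|\zeta_k-\xi\|_2).
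\]
Since $\|\zeta_k-\xi\|_2\le d_k+o(1)$, we get $|\kappa^{1/2}s_k-\sigma|\le e_k+o(1)$ with $e_k=C(d_k+d_k^{1/2})$. Let $\sigma_n$ be the point closest to $\sigma$ among those within $e_k$ of $\kappa^{1/2}s_k$. Then $\sigma_n\to\sigma$.

If $\sigma=0$, the martingale part of $\xi$ vanishes. By \eqref{cob}, $g=\Pi\xi+w\circ F-w$, where $w=\chi-Qg$ and $\chi\in\mathbb L^2$. For $\eps<1$,
\[
\mu(Q\hat g>\eps t_k)\le\mu\big(Q(\hat g\wedge t_k)>\eps t_k\big)\le C(\eps t_k)^{-3}\mu\big((\hat g\wedge t_k)^3\big).
\]
Hence $\sum2^k\mu(|w|>\eps t_k)<\infty$ for all $\eps>0$. The Borel--Cantelli lemma gives $\Sigma_n(g)=o(c_n)$ almost surely. \qed

\section{Proofs of the main results, Theorems \ref{thmM}, \ref{thmLIL} and \ref{thmAll}}\label{secmain}

Let $x_n$ be $T^nx$, with $x$ of law $\nu$, or $Y_n$. Let $0\le\theta_0<\theta_1<\cdots$ be the times of the visits of $(x_n)$ to $\Delta$. Put $Z_i=x_{\theta_i}$ and $N_n=\max\{i:\theta_i\le n\}$.

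For the map, $Z_{i+1}=FZ_i$, and $f_\Delta(Z_i)$ is the sum of $f(x_n)$ over $\theta_i\le n<\theta_{i+1}$. For the chain, $(Z_i)$ is Markov with kernel $L$, and $f_\Delta(Z_i)$ is the sum over $\theta_{i-1}<n\le\theta_i$. In both cases the law of $(Z_i)$ is absolutely continuous with respect to the stationary law of Paragraph \ref{parproba}. For the map, the density is $\kappa L\tau(Z_0)$, which is bounded by \eqref{Rk}.

Choose $\gamma<b'<1$ and $(1+b')/2<b<1$, and put $u=n^{b'}$. Then $n\mu(\tau>u)\le Cn^{1-b'/\gamma}$ and $n\mu((\tau-u)_+)\le Cu$. By \eqref{m2}, $\E\,M_n(\tau\wedge u)^2\le Cnu$. Therefore, under the stationary law,
\begin{equation}\label{clock}
\sum_k\p\big(M_{2^k}(\tau)>2^{kb}\big)<\infty .
\end{equation}
Since $\mu(\tau)=1/\kappa$, it follows that $N_n=\kappa n+O(n^b)$ almost surely.

Until Paragraph \ref{parM}, assume that $\nu(f)=0$, that $g=f_\Delta$ is admissible, and that $\hat g=|f|_\Delta$ satisfies $\mu(\Phi(\hat g))<\infty$. The integer $k$ is tied to $n$ by $2^{k-1}<n\le2^k$. By \eqref{Phi}, almost surely
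\begin{equation}\label{exc}
|S_n-\Sigma_{N_n}(g)|\le\max_{i\le2^k}\hat g(Z_i)+O(1)=o(t_k).
\end{equation}

Construct $W$ from $(Z_i)$, using the conditional law provided by Proposition \ref{propASIP} or \ref{propFine}. The almost sure conclusions of these propositions persist. However, the law of $(\kappa^{-1/2}W(\kappa n))_n$ is now only absolutely continuous with respect to that of a standard Gaussian random walk. By the zero-one law, the two laws agree on the tail $\sigma$-field of the increments. A theorem of Goldstein (1979) states that two random sequences whose laws agree on the tail $\sigma$-field can be coupled so as to coincide from some finite time on. So there is a Brownian motion $\widetilde W$ with $\widetilde W(n)=\kappa^{-1/2}W(\kappa n)+O(1)$ almost surely.

Now $W(N_n)-W(\kappa n)=O(n^{b/2}\ln n)$ almost surely, and $s_k\le Ct_k2^{-k/2}$ by \eqref{sbound}. Thus, almost surely,
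\begin{equation}\label{transfer}
|S_n-\kappa^{1/2}s_k\widetilde W(n)|\le E_k+\max_{i\le2^k}\hat g(Z_i)+O(t_k/k)=o(c_n).
\end{equation}

\begin{lma}\label{lemSeries}
Suppose in addition that $c_n\le\sqrt{2n\ell(n)}$, and that $\kappa^{1/2}s_k\le\sigma+e_k+o(1)$ with $(e_k)$ negligible. Then \eqref{series} holds for every $A>\sigma$. Conversely, for any $f$, \eqref{series} implies $\limsup|S_n|/\sqrt{2n\ell(n)}\le A$ almost surely for the map.
\end{lma}

\begin{proof}
Let $u=\sum_{j<\theta_0}|f|\circ T^j$. For the map,
\[
\max_{j\le n}|S_j|\le u+2\max_{0\le i\le2^k}\hat g(Z_i)+M_{N_n}(g),
\]
the last term being absent if $\theta_0>n$. By Kac's formula and H\"older's inequality, $\nu(\ln(1+u))\le\mu(\tau\ln(1+\hat g))<\infty$. Hence $\sum_k\nu(u>\eps t_k)<\infty$.

As the density of $(Z_i)$ is bounded, the other terms may be estimated under the stationary law. We apply \eqref{Phi}, \eqref{clock}, \eqref{complete} and \eqref{negl}. Outside events whose probabilities are summable in $k$,
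\[
\max_{j\le n}|S_j|\le\eps\sqrt{2n\ell(n)}+(\sigma+\eps)\kappa^{-1/2}\max_{[0,(1+\eps)\kappa n]}|W_k| .
\]
For small $\eps$, the right side reaches $A\sqrt{2n\ell(n)}$ with probability at most $C(\ln n)^{-a}$, for some $a>1$. This proves \eqref{series}.

For the converse, fix $q>1$. Grouping the terms of \eqref{series} with $q^i\le n<q^{i+1}$ shows that $\nu(\max_{j\le q^i}|S_j|\ge A\sqrt{2q^{i+1}\ell(q^{i+1})})$ is summable in $i$. Apply the Borel--Cantelli lemma and let $q\to1$.
\end{proof}

\subsection{Proof of Theorem \ref{thmM}}\label{parM}

Take $c_n=\sqrt n$. The function $f$ is the limit in $\mathbb L^1(\nu)$ of finite sums $f^{(n)}=\sum_ib_{n,i}\varphi_{n,i}$, where $\sum_i|b_{n,i}|\le1$ and the $\varphi_{n,i}$ are as in the definition of $\M$. Put $\check f^{(n)}=\sum_i|b_{n,i}\varphi_{n,i}|$. Apply Proposition \ref{propHardy} and \eqref{layers} to the $(\varphi_{n,i})_\pm$. We obtain decompositions of $f^{(n)}_\Delta$ and $\check f^{(n)}_\Delta$ whose terms satisfy
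\[
\|g_k^{(n)}\|_*\le C2^{k/2},\qquad\sum_k2^{k/2}\|g_k^{(n)}\|_1\le C
\]
uniformly in $n$.

We pass to the limit by compactness, as in Dedecker, Gou\"ezel and Merlev\`ede (2012). By Helly's theorem on each set $\{\tau=j\}$, a diagonal extraction and bounded convergence, all the terms converge in $\mathbb L^1(\mu)$ along a subsequence. Both bounds hold for the limits. The tails $\sum_{k>K}\|g_k^{(n)}\|_1\le C2^{-K/2}$ are uniformly small, so the sums converge too. The third condition of admissibility follows from $2^{k/2}\|g-G_k\|_1\le\sum_{i>k}2^{(k-i)/2}a_i$.

Thus $g=f_\Delta$ is admissible, and $\hat g\le\check g$ for an admissible $\check g$. By convexity and Fatou's lemma $f$ satisfies \eqref{L2}, so $\hat g\in\mathbb L^2$ by Proposition \ref{propHardy}.

By \eqref{sbound}, $(s_k)$ is a Cauchy sequence. Put $\sigma_n=\kappa^{1/2}s_k$ and $\sigma=\lim\sigma_n$. Item 1 is \eqref{transfer}. Item 2 follows from Lemma \ref{lemSeries} and Item 1. For Item 3, use Proposition \ref{propFine} with $\eps_0=\kappa^{1/2}/4$. Together with \eqref{transfer}, it gives
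\[
S_n/\sigma_n-\widetilde W(n)=O\big(\sqrt n\,(\ln n)^{-\beta}\big)
\]
along the $n$ for which $\widetilde W(n)\ge\frac12\sqrt{n\ell(n)}$. Lemma \ref{lemTest} concludes the proof. \qed

\subsection{Proof of Theorem \ref{thmAll}}

Take $z=\eta$. The series in the theorem converges if and only if $\int\Phi(x^{-\gamma}|f|)dx<\infty$. In that case \eqref{transfer}, Proposition \ref{propVar} and \eqref{negl} give $S_n-\sigma_n\widetilde W(n)=o(c_n)$. If $V\ne0$, Item 2 follows from Lemma \ref{lemGauss}. If $V=0$, the last assertion of Proposition \ref{propVar} and \eqref{exc} give $S_n=o(c_n)$, which is Item 2 with $\sigma_n=0$.

Suppose now that the integral diverges. It then diverges on $U_a$ for some $a\in\cS$. Let $v=(|f|\I_{U_a})_\Delta$, so that $\mu(\Phi(v))=\infty$ by Proposition \ref{propHardy}. Fix $A\ge1$ and set
\[
\psi_k=\frac{v\wedge2At_k-v\wedge At_k}{At_k},\qquad\Xi_K=\sum_{k\le K}\ \sum_{2^k<i\le2^{k+1}}\psi_k(Z_i).
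\]
Then $\|\psi_k\|_*\le C$ and $\I_{v>2At_k}\le\psi_k\le\I_{v>At_k}$. Under the stationary law, $\E\,\Xi_K\to\infty$ by \eqref{Phi}.

Split $\psi_k=\psi_k^{(0)}+\Pi\psi_k$. Since $|\mu(\psi_k^{(0)}L^n\psi_j^{(0)})|\le C\rho^n\mu(\psi_k)$, the contribution of the $\psi_k^{(0)}$ to $\Xi_K$ has second moment at most $C\,\E\,\Xi_K$. The contribution of the $\Pi\psi_k$ is
\[
\E\,\Xi_K+O\Big(\sum_{k\le K}\mu(\psi_k)\Big)=(1+o(1))\,\E\,\Xi_K .
\]
So the nondecreasing sequence $\Xi_K$ tends to infinity in probability, hence almost surely. As $A$ is arbitrary, $\limsup v(Z_i)/c_i=\infty$ almost surely.

If $a\ne0^+$, then $v=|f|\I_{U_a}$. If $a=0^+$, then $v=|\sum_{0<j<\tau}f\circ T^j|$, since $f$ has constant sign on $U_a$. In both cases $v(Z_i)\le2\max_{n\le\theta_{i+1}}|S_n|$. Since $\theta_{i+1}=O(i)$ almost surely, Item 1 follows. \qed

\subsection{Proof of Theorem \ref{thmLIL}}

Take $c_n=\sqrt{2n\ell(n)}$, so that $\Phi(t)$ is comparable to $t^2/\ell(t)$. If the integral in (b) diverges, (a) fails by Item 1 of Theorem \ref{thmAll}. If it converges and $\nu(\xi^2)=\infty$, then $V(c_n)\to\infty$, so $\alpha_0=\infty$ and (a) fails again. Thus (a) implies (b).

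Under (b), Theorem \ref{thmAll} gives (d) with $\sigma$ as in \eqref{sigma}, and $\alpha_0=\sigma$. Proposition \ref{propVar} and Lemma \ref{lemSeries} give \eqref{series} for all $A>\sigma$. Finally (d) implies (a), while (c) implies (a) for the map and hence (b).

It remains to compare (b) with \eqref{L2}. If \eqref{L2} holds, then $\xi=Pf_\Delta\in\mathbb L^2$ by Proposition \ref{propHardy}, so (b) holds. Suppose that \eqref{L2} fails and that the sign condition holds. Write $f=f_1+f_2$, where $f_1$ is the restriction of $f$ to the union of the $U_a$ with $a$ heavy. Then $f_2$ satisfies \eqref{L2}, so $P(f_2)_\Delta\in\mathbb L^2$. The sides visited during one passage lie on one orbit, so $|P(f_1)_\Delta|=P|f_1|_\Delta$. By \eqref{cob}, $P$ preserves integrals of nonnegative functions. Item 3 of Proposition \ref{propHardy} now gives
\[
\mu\big((P|f_1|_\Delta)^2\big)\ge\mu\big(P(|f_1|_\Delta^2)\big)=\mu(|f_1|_\Delta^2)=\infty .
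\]
Hence $\nu(\xi^2)=\infty$, and (b) fails. \qed

\appendix
\section{Appendix}

The first lemma is the Gaussian computation behind the results of Einmahl and Li (2005) and Einmahl (2007). We include a short proof.

\begin{lma}\label{lemGauss}
Let $V$ be positive and nondecreasing, and let $\alpha_0$ be given by \eqref{alpha}. Then $\limsup\pm V(c_n)^{1/2}W(n)/c_n=\alpha_0$ almost surely.
\end{lma}

\begin{proof}
Put $\phi_n^2=c_n^2/(nV(c_n))$. Let $\alpha>\alpha_0$ and $q>1$. For every $n\in[q^{k+1},q^{k+2}]$,
\[
\p\Big(V(c(q^{k+1}))^{1/2}\max_{[0,q^{k+1}]}|W|>q^2\alpha\,c(q^k)\Big)\le2e^{-\alpha^2\phi_n^2/2}.
\]
The left side is therefore summable in $k$, which gives the upper bound.

Let $0<\alpha'<\alpha<\alpha_0$, and take an integer $q$ with $\alpha'<\alpha\sqrt{1-1/q}$. In each interval $[q^j,q^{j+1})$ choose an integer minimizing $\phi_n$. Keeping only the even $j$ or only the odd $j$, we get a sequence with $n_k\ge qn_{k-1}$ and $\sum_k\exp(-\alpha^2\phi_{n_k}^2/2)=\infty$. The events
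\[
\Gamma_k=\{W(n_k)-W(n_{k-1})>\alpha'\phi_{n_k}\sqrt{n_k}\}
\]
are independent, and the sum of their probabilities diverges. The event $\{W(n_{k-1})\ge0\}$ is independent of $(\Gamma_j)_{j\ge k}$. Decomposing according to the last $k\in[K,K']$ for which $\Gamma_k$ occurs, we find
\[
\p\big(W(n_k)>\alpha'\phi_{n_k}\sqrt{n_k}\text{ for some }k\in[K,K']\big)\ge\tfrac12\,\p\Big(\bigcup_{k=K}^{K'}\Gamma_k\Big).
\]
Hence $W(n)>\alpha'\phi_n\sqrt n$ infinitely often with probability at least $1/2$. This probability is $1$ by the Hewitt--Savage law. The same applies to $-W$.
\end{proof}

For $\phi$ positive and nondecreasing, put $\mathcal I(\phi)=\sum n^{-1}\phi(n)e^{-\phi(n)^2/2}$. The classical integral test (Feller (1946)) says that the probability that $W(n)>\sqrt n\,\phi(n)$ infinitely often is $0$ if $\mathcal I(\phi)<\infty$, and $1$ otherwise.

\begin{lma}\label{lemTest}
Suppose that, almost surely, $R_n-W(n)=o(\sqrt n)$, and that $R_n-W(n)=o(\sqrt{n/\ell(n)})$ along the $n$ for which $W(n)\ge\frac12\sqrt{n\ell(n)}$. Then $(R_n)$ obeys the same test.
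\end{lma}

\begin{proof}
For every $n$ we have $\mathcal I(\phi)\ge\phi(1)e^{-\phi(n)^2/2}\ln n$. So if $\phi(n)\le\sqrt{\ell(n)}$ infinitely often, both $\mathcal I(\phi)$ and $\mathcal I(\phi\vee\sqrt\ell)$ are infinite, and it suffices to treat $\phi\vee\sqrt\ell$. We may thus assume that $\phi\ge\sqrt\ell$ eventually.

The functions $\phi\pm1/\phi$ are then eventually nondecreasing, and their series converge or diverge with $\mathcal I(\phi)$. Suppose that $n$ is large and that one of $R_n$ and $W(n)$ exceeds $\sqrt n\,\phi(n)$. Then $W(n)\ge\frac12\sqrt{n\ell(n)}$, and $\phi(n)\le2\sqrt{\ell(n)}$ by the LIL for $W$. Hence $|R_n-W(n)|<\sqrt n/\phi(n)$. The result follows from the test for $W$, applied to $\phi-1/\phi$ in the convergent case and to $\phi+1/\phi$ in the divergent case.
\end{proof}

\end{document}
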